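\documentclass[preprint,5p,onecolumn,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{A sharp limit on the optical transparency of the universe due to Lorentz invariance violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentz invariance violation (LIV) can raise the threshold of $\gamma\gamma\to e^+e^-$, and has been predicted to make the universe transparent to photons above $k_0\simeq411$~TeV. We determine exactly how large this effect can be if electrons and positrons reach an energy $E_*$ and a Lorentz factor $E_*/m$ without radiating in vacuum. The photon dispersion relation is an arbitrary function, and the two lepton corrections are arbitrary convex or concave functions. At photon energy $k<E_*$ the threshold rises at most by the factor $\lambda=1+k^2/[4E_*(E_*-k)]$. We also find the exact minimum of the tree-level absorption rate on any isotropic background. It is at least $\lambda^{-2}$ times the standard rate at energy $k/\lambda$. Optical transparency is possible if and only if $E_*<2k_0$, whereas the leptonic interpretation of the Crab Nebula gives $E_*\gtrsim1.1$~PeV. For power-law corrections we complete the classification of threshold anomalies: there are at most three thresholds, and three can occur.
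\end{abstract}

\end{frontmatter}

Lorentz invariance fixes the relation between the energy and the momentum of a particle, and with it the threshold of every reaction. Several approaches to quantum gravity suggest small corrections to this relation. Since the underlying theory is unknown, we write the photon, positron and electron energies as
\begin{equation}
\omega(k)=k+g(k),\qquad E_\pm(p)=\sqrt{p^2+m^2}+\delta_\pm(p),
\label{disp}
\end{equation}
where $m$ is the electron mass and the small functions $g$ and $\delta_\pm$ describe Lorentz invariance violation (LIV). Phenomenological studies usually keep a single power $n\ge3$,
\begin{equation}
\omega^2=k^2-\xi k^n,\qquad E_\pm^2=p^2+m^2-\eta_\pm p^n .
\label{power}
\end{equation}

The absorption of cosmic photons by background light is very sensitive to such corrections. Li and Ma~\cite{LiMa} treated Eq.~\eqref{power} with $n=3$ and $\eta_\pm=0$, for target photons of a single energy. They distinguished three anomalies: optical transparency, reappearance above an upper threshold, and threshold reduction. They predicted that the cosmic microwave background (CMB) is transparent above its usual threshold of 411~TeV.

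Here we ask how much transparency the general relations \eqref{disp} can produce. A slow photon is harder to absorb, but it is also easier for an electron to emit through the vacuum Cherenkov process $e\to e\gamma$. We turn this connection into optimal bounds on the threshold and on the absorption rate, Eqs.~\eqref{ceiling} and \eqref{floor}, which hold for every function $g$. We then return to power laws and extend the classification of Ref.~\cite{LiMa} to all $n$, $\xi$ and $\eta_\pm$.

We work to leading order in the ultrarelativistic limit, under three assumptions.
\begin{enumerate}
\item[(A1)] Rotation invariance and the usual conservation of energy and momentum hold in a preferred frame. In this frame the background light is isotropic and unpolarized, and its own LIV is negligible.
\item[(A2)] The functions $\delta_\pm$ do not depend on helicity and satisfy $\delta_\pm(0)=\delta'_\pm(0)=0$. Each is either convex (superluminal or zero) or concave (subluminal). No shape is assumed for $g$, which may differ between the two photon helicities.
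\item[(A3)] For each sign of the charge there is a lepton which cannot emit a photon in vacuum and has $\min(p,m\gamma)\ge E_*$. Here $\gamma$ is the Lorentz factor of its group velocity,
\begin{equation}
\frac1{2\gamma^2}=\frac{m^2}{2p^2}-\delta_\pm'(p),
\label{gamma}
\end{equation}
with $\gamma=\infty$ if the right side is not positive.
\end{enumerate}
Assumption (A2) covers Eq.~\eqref{power} for all signs of the coefficients, and any sum of such lepton terms with a common sign. Assumption (A3) is the observational input. It means $p\ge E_*$ in the convex case and $\gamma\ge E_*/m$ in the concave case.

We begin with the kinematics. A photon of momentum $k$ along the $z$ axis meets a background photon of energy $\varepsilon$ at an angle $\theta$. The electron and the positron take fractions $x$ and $\bar x=1-x$ of the longitudinal momentum, and transverse momenta $\pm\mathbf p_\perp$. Put $y=x\bar x$ and $s=2k\varepsilon(1-\cos\theta)$. Conservation of energy minus longitudinal momentum gives
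\begin{equation}
s=\frac{p_\perp^2}{y}+S(x),\qquad S(x)=\frac{m^2}{y}+\Delta(x),\qquad
\Delta(x)=2k\left[\delta_-(xk)+\delta_+(\bar xk)-g(k)\right].
\label{kin}
\end{equation}
The lowest target energy that can absorb the photon is therefore
\begin{equation}
\varepsilon_{\rm th}(k)=\frac1{4k}\inf_{0<x<1}S(x).
\label{eth}
\end{equation}
In special relativity $\Delta=0$ and $\varepsilon_{\rm th}=m^2/k$, so a target of energy $\varepsilon$ absorbs all photons above $k_0=m^2/\varepsilon$.

Next we show that (A3) limits $\Delta$. Take one of the two stable leptons, with momentum $p$ and correction $\delta$, and fix $0<k<E_*$. If its energy exceeded that of a collinear lepton and photon with momenta $p-k$ and $k$, the excess could go into transverse motion and emission would be allowed. Stability thus requires
\begin{equation}
-g(k)\le\frac{m^2k}{2p(p-k)}+\delta(p-k)-\delta(p)
\label{stable}
\end{equation}
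for both photon helicities. We claim that
\begin{equation}
\max\{\delta(k),0\}-g(k)\le\frac{Q^2}{2k},\qquad Q^2\equiv\frac{m^2k^2}{E_*(E_*-k)} .
\label{lemma}
\end{equation}
If $\delta$ is convex, then $\delta(p)-\delta(p-k)\ge\delta(k)\ge0$, and Eq.~\eqref{lemma} follows from Eq.~\eqref{stable} and $p\ge E_*$. If $\delta$ is concave, then $\delta(k)\le0$, and Eq.~\eqref{gamma} gives
\[
\delta(p-k)-\delta(p)\le-k\,\delta'(p)\le\frac{m^2k}{2}\left(\frac1{E_*^2}-\frac1{p^2}\right).
\]
Inserting this in Eq.~\eqref{stable} and using $p\ge E_*$, we find
\[
-g(k)\le\frac{m^2k}2\left[\frac1{E_*^2}+\frac{k}{p^2(p-k)}\right]
\le\frac{m^2k}2\left[\frac1{E_*^2}+\frac{k}{E_*^2(E_*-k)}\right]=\frac{Q^2}{2k},
\]
which proves the claim.

In both cases $\delta(xk)\le x\max\{\delta(k),0\}$. We multiply Eq.~\eqref{lemma} by $x$ for the electron and by $\bar x$ for the positron, and add. The result is
\begin{equation}
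\Delta(x)\le Q^2\qquad\text{for all }0<x<1 .
\label{Delta}
\end{equation}
Taking $x=1/2$ in Eq.~\eqref{eth} gives our first main result,
\begin{equation}
\boxed{\;\varepsilon_{\rm th}(k)\le\lambda(k)\,\frac{m^2}{k},\qquad
\lambda(k)=1+\frac{Q^2}{4m^2}=1+\frac{k^2}{4E_*(E_*-k)},\qquad k<E_*.\;}
\label{ceiling}
\end{equation}

This bound cannot be improved. Choose $\delta_\pm=0$ and $g=-Q^2/2k$ on any closed interval inside $(0,E_*)$. Outside the interval let $g$ return to zero with $|g|\le Q^2/2k$. A lepton of momentum $E_*$ then satisfies Eq.~\eqref{stable}, and Eqs.~\eqref{Delta} and \eqref{ceiling} are equalities throughout the interval.\footnote{This lepton is exactly at the Cherenkov threshold. Multiplying $g$ by a constant slightly below one puts it below threshold and approaches the bounds as closely as desired.} We call this the extremal model.

Equation~\eqref{ceiling} decides when optical transparency can occur, meaning that a target of energy $\varepsilon$ absorbs no photon of any energy. Absorption is allowed whenever $\lambda(k)k_0\le k$. For $E_*\ge2k_0$ this quadratic inequality holds on the interval
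\begin{equation}
k_-\le k\le k_+,\qquad
k_\pm=\frac{2E_*}{4E_*+k_0}\left[E_*+k_0\pm\sqrt{E_*(E_*-2k_0)}\right],
\label{window}
\end{equation}
so every model obeying (A1)--(A3) allows absorption there. For the converse take Eq.~\eqref{power} with $n=4$ and $\eta_\pm=0$. Equation~\eqref{stable} holds at $p=E_*$ for all $k$ if $\xi\le27m^2/(4E_*^4)$. The model is transparent if
\[
\xi>\max_k\left(\frac{4\varepsilon}{k^3}-\frac{4m^2}{k^4}\right)=\frac{27m^2}{64k_0^4}.
\]
Both conditions can be met when $E_*<2k_0$. Hence \emph{optical transparency is compatible with (A1)--(A3) if and only if $E_*<2k_0$}.

A threshold does not determine an opacity, because real backgrounds have broad spectra and LIV also changes the cross section. To calculate rates we need one dynamical assumption.
\begin{enumerate}
\item[(A4)] The vertices and wave functions differ from those of QED only by terms of the order of the LIV velocity shifts, as they do under minimal coupling. Rates are evaluated at tree level.
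\end{enumerate}
Where LIV competes with the mass term in Eq.~\eqref{kin}, the velocity shifts are of order $m^2/k^2$. The QED vertices of transverse photons are of the order of the opening angle, $m/k$. The new vertex terms are therefore corrections of relative order $m/k\sim10^{-9}$, and LIV needs to be kept only in the energies.

We describe the background photon by a weak wave in the gauge $A^0=A^z$. Along the path $z=t$ it acts as a transverse potential $\mathbf a\,e^{-ist/2k}$ with $|\mathbf a|=1$, up to corrections of order $\varepsilon/m$ and $m/k$. In such a wave the Dirac equation is solved by replacing $\mathbf p_\perp$ with $\boldsymbol\pi(t)=\mathbf p_\perp-e\,\mathbf a\,e^{-ist/2k}$, both in the phase and in the light-front spinors~\cite{Volkov}. The pair amplitude is then proportional to
\begin{equation}
e\int dt\;V(\boldsymbol\pi(t))\,\exp\left\{\frac{i}{2k}\int^tdt'\left[\frac{\boldsymbol\pi(t')^2+m^2}{y}+\Delta(x)\right]\right\}.
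\label{amp}
\end{equation}
Here $V$ is the standard light-front vertex~\cite{BKS,LB}. For a hard photon of positive helicity its components, labelled by the lepton helicities, are
\[
V_{+-}=\sqrt{2/y}\;x\,(\pi_1+i\pi_2),\quad
V_{-+}=\sqrt{2/y}\;\bar x\,(\pi_1+i\pi_2),\quad
V_{++}=\sqrt{2/y}\;m,\quad V_{--}=0,
\]
up to constant phases. Negative helicity gives the mirror image. The term of Eq.~\eqref{amp} linear in $\mathbf a$ enforces Eq.~\eqref{kin} and has the coefficient
\begin{equation}
\mathcal M=e^2\left[\frac{2\,\mathbf a\cdot\mathbf p_\perp}{sy}-\mathbf a\cdot\nabla_{\mathbf p_\perp}\right]V(\mathbf p_\perp).
\end{equation}

Suppose first that $S(x)>0$, and put $r=S(x)/s$, so that $p_\perp^2=sy(1-r)$. We average $|\mathcal M|^2$ over $\mathbf a$ parallel and perpendicular to $\mathbf p_\perp$. In units of $2e^4/y$, the opposite-helicity terms give $(x^2+\bar x^2)[(1-2r)^2+1]/2$, and the equal-helicity term gives $2m^2(1-r)/(sy)$. The flux factor is $2s$. The phase space is $dx/8\pi$, as in QED, because $\Delta$ does not depend on $p_\perp$. With $x^2+\bar x^2=1-2y$ we obtain
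\begin{equation}
\sigma=\frac{2\pi\alpha^2}{s}\int_{r<1}\frac{dx}{y}
\left[(1-2y)(1-2r+2r^2)+\frac{2m^2}{sy}(1-r)\right].
\label{sigma}
\end{equation}
This formula keeps the electron mass and holds down to threshold for general $g$ and $\delta_\pm$.

For constant $\Delta=Q^2$ the integral is elementary. With $q=Q^2/s$, $\rho=m^2/s$ and $\beta^2=1-4\rho/(1-q)$,
\begin{equation}
\sigma_Q=\frac{4\pi\alpha^2}{s}\left\{\left[1-2q(1-q)+4\rho(1-q)-8\rho^2\right]\ln\frac{1+\beta}{1-\beta}
-\left[(1-2q)^2+4\rho(1-q)\right]\beta\right\}.
\label{sigmaQ}
\end{equation}
This provides a check. It is the known cross section for a transverse photon of virtuality $Q^2$ on a real photon~\cite{Budnev}, and it reduces to the Breit--Wheeler formula $\sigma_0$ at $Q=0$.\footnote{It also agrees with Eq.~(22) in the arXiv version of Ref.~\cite{Carmona24}, except for a term $\bar\mu/(\bar\tau+\bar\mu)^2$ multiplying the logarithm there, which we do not obtain. That term is positive and would only increase the opacity.}

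The absorption rate on a background of spectral density $n_b(\varepsilon)$ is
\begin{equation}
\Gamma(k)=\int d\varepsilon\,\frac{n_b(\varepsilon)}{8k^2\varepsilon^2}\int_0^{4k\varepsilon}ds\,s\,\sigma .
\label{rate0}
\end{equation}
We denote the rates obtained from $\sigma_Q$ and $\sigma_0$ by $\Gamma_Q$ and $\Gamma_0$. Inserting Eq.~\eqref{sigma} and integrating over $s$ at fixed $x$ gives
\begin{equation}
\Gamma(k)=\frac{\pi\alpha^2}{k}\int d\varepsilon\,\frac{n_b(\varepsilon)}{\varepsilon}\int_{u<1}\frac{dx}{y}
\left[(1-2y)\,A(u)+\frac{m^2}{2k\varepsilon y}\,B(u)\right],\qquad u=\frac{S(x)}{4k\varepsilon},
\label{rate}
\end{equation}
where
\[
A(u)=1+u-2u^2+2u\ln u,\qquad B(u)=u-1-\ln u .
\]
Both functions vanish at $u=1$ and decrease on $(0,1)$, since
\[
A'(u)=3-4u+2\ln u\le1-2\ln2<0,\qquad B'(u)=1-\frac1u<0 .
\]
Thus raising $S(x)$ at any $x$ can only lower the rate, whatever the background spectrum. Equation~\eqref{Delta} now implies $\Gamma\ge\Gamma_Q$.

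Values of $x$ with $S(x)\le0$ do not spoil this inequality. The contribution to Eq.~\eqref{rate} grows without bound as $S\to0^+$. For $S<0$ the photon decays in vacuum, at a rate $\alpha\sum|V|^2/4k\ge\alpha m^2/(2ky)$ per unit $x$, which we include in $\Gamma$. The same $x$ contributes at most $(\pi\alpha^2/ky)\int d\varepsilon\,n_b/\varepsilon$ to $\Gamma_Q$, because the bracket in Eq.~\eqref{sigma} is at most one when $\Delta\ge0$. This is smaller by the factor $2\pi\alpha m^{-2}\int d\varepsilon\,n_b/\varepsilon$, which is small for any weak background and about $10^{-21}$ for the CMB.

We can also compare $\Gamma_Q$ with the standard rate. Since $y\le1/4$, we have $m^2/y+Q^2\le\lambda m^2/y$. Putting $S=\lambda m^2/y$ in Eq.~\eqref{rate} gives the value that $u$ has in special relativity at momentum $k/\lambda$. The $A$ and $B$ terms then equal their standard values at that momentum multiplied by $\lambda^{-1}$ and $\lambda^{-2}$ respectively. This yields our second main result,
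\begin{equation}
\boxed{\;\Gamma(k)\ \ge\ \Gamma_Q(k)\ \ge\ \lambda^{-2}\,\Gamma_0(k/\lambda),\qquad k<E_*.\;}
\label{floor}
\end{equation}
The extremal model attains the first inequality on all backgrounds at once. So \emph{$\Gamma_Q$ is the exact minimum of the absorption rate over all models obeying (A1)--(A4)}. The second inequality converts any standard calculation of the absorption rate into a bound valid with LIV.

We now return to the power laws \eqref{power}, for which
\[
\Delta(x)=k^n\left[\xi-H(x)\right],\qquad H(x)=\eta_-x^{n-1}+\eta_+\bar x^{\,n-1}.
\]
Equation~\eqref{Delta} at $k=E_*(n-2)/(n-1)$ gives
\begin{equation}
\xi-H(x)\le\xi_{\max}=\frac{(n-1)^{n-1}}{(n-2)^{n-2}}\,\frac{m^2}{E_*^n}.
\label{ximax}
\end{equation}
By Eq.~\eqref{rate}, such a model is at least as opaque as the model with $\xi=\xi_{\max}$ and $\eta_\pm=0$. For power laws this comparison holds above $E_*$ as well.

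The thresholds of Eq.~\eqref{power} can also be classified completely, without using (A3). For a fixed target energy $\varepsilon$, Eq.~\eqref{kin} allows absorption exactly when
\begin{equation}
\xi\le\Phi(k,x)=\frac{4\varepsilon}{k^{n-1}}-\frac{m^2}{yk^n}+H(x)
\label{Phi}
\end{equation}
for some $x$. Exchanging the charges if necessary, let $\eta_-\ge\eta_+$. Then $H(x)\ge H(\bar x)$ for $x\ge1/2$, so we need only $1/2\le x<1$. At fixed $x$, the function $\Phi$ rises from $-\infty$ to a single maximum at $k=k_c/4y$, and then falls towards $H(x)$. The maximum is
\begin{equation}
G(x)=H(x)+\xi_c\,(4y)^{n-1},\qquad k_c=\frac{n\,k_0}{n-1},\qquad \xi_c=\frac{4\varepsilon}{n\,k_c^{\,n-1}} .
\end{equation}
Each $x$ with $G(x)\ge\xi$ thus allows an interval of momenta containing $k_c/4y$. This point moves continuously with $x$. Hence each connected component of the set $\{G\ge\xi\}$ produces one interval of absorbed momenta.

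To count the components, write $G'=(n-1)y^{n-2}\psi$, where
\[
\psi=\frac{\eta_-}{\bar x^{\,n-2}}-\frac{\eta_+}{x^{n-2}}-4^{n-1}\xi_c\,(2x-1),\qquad
\psi''=(n-1)(n-2)\left(\frac{\eta_-}{\bar x^{\,n}}-\frac{\eta_+}{x^{n}}\right).
\]
If $\eta_-\le0$, then $\psi$ decreases and there is at most one component. If $\eta_->0$, then $\psi$ is convex for $x\ge1/2$ and is negative on at most one interval. In that case $G$ can at most rise, fall and rise again, so there are at most two components. When there are two, the second extends to $x\to1$, where $G$ increases to $\eta_-$. Then $\xi<\eta_-=H(1)$, so the second interval of momenta is unbounded. \emph{There are therefore at most three thresholds.}

Let $\xi_*=\sup G$ and $\xi_\infty=\sup H$. By Eq.~\eqref{Phi}, all sufficiently large $k$ are absorbed if $\xi<\xi_\infty$, and none are if $\xi>\xi_\infty$. Apart from boundary values of $\xi$, this leaves four possibilities.
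\begin{description}
\item[Case I (optical transparency)] For $\xi>\xi_*$ no photon is absorbed.
\item[Case II (reappearance)] For $\xi_\infty<\xi<\xi_*$ the absorbed momenta form one bounded interval.
\item[Case III (single threshold)] For $\xi<\xi_\infty$, outside Case IV, absorption is allowed at all momenta above one threshold.
\item[Case IV (transparent gap)] Absorption starts, stops, and starts again at a third threshold. This requires $\eta_->0$ and $\xi<\eta_-$.
\end{description}
For $n=3$ and $\eta_\pm=0$ we have $\xi_*=\xi_c=16\varepsilon^3/27m^4$ and $\xi_\infty=0$, which recovers Ref.~\cite{LiMa}.

To see that Case IV occurs, take $n=3$ and $\eta_\pm=\eta>0$, so that $H=\eta(1-2y)$. Maximizing over $y\le1/4$ gives
\begin{equation}
\max_x\Phi=
\begin{cases}
\eta/2+4\varepsilon/k^2-4m^2/k^3,& k\le k_1,\\[2pt]
\eta+4\varepsilon/k^2-\sqrt{8\eta m^2/k^3},& k\ge k_1,
\end{cases}
\qquad k_1=k_c\left(\frac{4\xi_c}{\eta}\right)^{1/3}.
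\label{branches}
\end{equation}
The first expression has its maximum at $k_c$, and the second has its minimum at $k_2=4\xi_ck_c/\eta$. For $\eta\ge4\xi_c$ we have $k_2\le k_1\le k_c$, and the function increases everywhere. For $\eta<4\xi_c$ we have $k_c<k_1<k_2$. The function then rises to $\xi_c+\eta/2$, falls to $\eta-\eta^2/16\xi_c$, and rises towards $\eta$. There are three distinct thresholds exactly when
\begin{equation}
0<\eta<4\xi_c,\qquad \eta-\frac{\eta^2}{16\xi_c}<\xi<\min\left\{\eta,\ \xi_c+\frac\eta2\right\}.
\label{gap}
\end{equation}
For example, $\eta=2\xi_c$ and $\xi=1.9\,\xi_c$ give thresholds at $k/k_c\simeq0.85$, $1.24$ and $6.5$. Photon decay begins only at $k/k_c\simeq9.3$, so the third threshold belongs to two-photon annihilation itself.

We turn to the value of $E_*$, which the Crab Nebula supplies in both cases of (A2). LHAASO detected a photon of $1.12\pm0.09$~PeV from the nebula~\cite{Crab}. If it comes from inverse Compton scattering, energy conservation alone requires a lepton with $p\gtrsim1.1$~PeV. This is the input needed in the convex case.

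In the concave case we use the synchrotron cutoff $\omega_c=\tfrac32eB\gamma^3/p$ of Ref.~\cite{JLMsync}. This formula assumes that photon LIV is negligible at the synchrotron energy of about 100~MeV. Since $p\ge m\gamma$, the values $\omega_c\ge100$~MeV and $B\le0.6$~mG adopted there imply $m\gamma\gtrsim1.5$~PeV. Thus $E_*=1.1$~PeV serves for both cases. For unmodified leptons LHAASO infers the larger value 2.3~PeV~\cite{Crab}.

These observations do not identify the charge of the radiating particle. One stable lepton suffices if $\delta_+=\delta_-$. It also suffices for Eqs.~\eqref{ceiling} and \eqref{window} if $\delta_+=-\delta_-$, because then $\Delta(1/2)=-2kg\le Q^2$ by Eq.~\eqref{lemma}. Otherwise we rely on the nebula accelerating both components of its pair plasma.

A finite lifetime is enough to justify Eq.~\eqref{stable} in practice. Wherever that inequality fails, the emission rate per unit momentum fraction $\zeta=k/p$ is at least $\alpha m^2\zeta^2/[2p(1-\zeta)]$. This is the value at zero transverse momentum in Eqs.~(43) and (53) of Ref.~\cite{Carmona26}. It exceeds $10^7~{\rm s}^{-1}$ for $p\simeq1$~PeV and $\zeta>0.1$. Survival for one day thus confines any failure in this range to a set of $\zeta$ of measure about $10^{-12}$.

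For the mean CMB energy, $\varepsilon=6.35\times10^{-4}$~eV, we have $2k_0=0.82~{\rm PeV}<E_*$. Optical transparency is therefore excluded in the whole class. Equation~\eqref{window} guarantees that absorption is allowed from 0.44 to 0.94~PeV for $E_*=1.1$~PeV, and from 0.42 to 2.1~PeV for $E_*=2.3$~PeV.

The full Planck spectrum gives an explicit bound on the mean free path. At $\Delta=0$ the integrand of Eq.~\eqref{sigma} is $x/\bar x+\bar x/x+4r(1-r)\ge2$. Hence $s\sigma_0\ge4\pi\alpha^2\sqrt{1-1/w}$, where $w=s/4m^2$. Using $n_b\ge\varepsilon^2e^{-\varepsilon/T}/\pi^2$ in Eq.~\eqref{rate0}, we get
\[
\Gamma_0(k)\ge\frac{2\alpha^2m^2T}{\pi k^2}\int_1^\infty dw\,\sqrt{\frac{w-1}{w}}\;e^{-wm^2/kT}.
\]
The inequality $w^{-1/2}\ge e^{-(w-1)/2}$ and Eq.~\eqref{floor} then give
\begin{equation}
\frac1{\Gamma(k)}\le\ell(k)=\frac{\sqrt\pi\,m^2}{\alpha^2T^3}\,\frac{\lambda^2\,(\nu+\frac12)^{3/2}\,e^{\nu}}{\nu^2},
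\qquad \nu=\frac{\lambda m^2}{kT}.
\label{mfp}
\end{equation}
At $T=2.725$~K the prefactor is 4.29~kpc and $m^2/T=1.112$~PeV. Table~\ref{tab} lists some values.

\begin{table}[h]
\centering
\caption{The largest threshold factor $\lambda$ and the upper bound $\ell$ on the mean free path, evaluated from Eqs.~\eqref{ceiling} and \eqref{mfp}. The values of $\ell$ are rounded up.}
\label{tab}
\begin{tabular}{c|cc|cc}
\hline
 & \multicolumn{2}{c|}{$E_*=1.1$~PeV} & \multicolumn{2}{c}{$E_*=2.3$~PeV}\\
$k$ (PeV) & $\lambda$ & $\ell$ (kpc) & $\lambda$ & $\ell$ (kpc)\\
\hline
0.3 & 1.026 & 130 & 1.005 & 120\\
0.411 & 1.056 & 63 & 1.010 & 53\\
0.8 & 1.485 & 72 & 1.046 & 27\\
1.4 & -- & -- & 1.237 & 33\\
\hline
\end{tabular}
\end{table}

We now compare these results with earlier work. Raised and upper thresholds go back to Klu\'zniak~\cite{Kluzniak} and Kifune~\cite{Kifune}. Vacuum Cherenkov bounds on constant speed differences are due to Coleman and Glashow~\cite{CG}, and Stecker and Glashow~\cite{SG} considered them together with gamma-ray absorption. Jacobson, Liberati and Mattingly~\cite{JLM} combined the decay and absorption thresholds for power laws, and Eq.~\eqref{stable} is their Cherenkov condition written for general functions. The idea of using the stability of the synchrotron electrons comes from Ref.~\cite{JLMS}.

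He and Ma~\cite{HeMa} applied the decay constraints to LHAASO data. Equation~\eqref{ximax} reduces to their bound $\xi\le4m^2/E_*^3$ for $n=3$ and $\eta_\pm=0$. Their analysis leaves an unbounded band around $\xi=\eta>0$, which by Eq.~\eqref{branches} contains transparent models. The velocity condition in (A3) removes these. The limits from the absence of EeV photons~\cite{GS}, from air showers~\cite{RSS17,Martynenko} and from Cygnus X-3~\cite{CygX3} likewise constrain the coefficient of an assumed power. For that power they can be much stronger than Eq.~\eqref{ximax}, and we do not claim to improve them. Our advance is that Eqs.~\eqref{ceiling} and \eqref{floor} are optimal over whole classes of functions and bound the opacity itself, with no extrapolation in energy.

The cross section was previously known with both photon and lepton LIV in the leading-logarithm approximation~\cite{RSS12}, and with the full mass dependence for photon LIV alone~\cite{Carmona24}. Equation~\eqref{sigma} treats both effects together, as the proof of Eq.~\eqref{floor} requires. On the kinematical side, general threshold configurations were analyzed in Ref.~\cite{MJL}, and the symmetric and asymmetric configurations behind Eq.~\eqref{branches} were found in Ref.~\cite{JLM}. Galaverni and Sigl~\cite{GS} concluded that a power law admits at most two thresholds. Their root count holds at fixed $x$. Equation~\eqref{gap} shows that the union over $x$ can be disconnected, so the correct maximum is three.

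Our bounds bear on two reported events. A photon-like shower of about 300~TeV was associated with GRB~221009A~\cite{Carpet}, and LIV has been proposed to explain its arrival~\cite{GR,OP}. The redshift 0.151 corresponds to a path of about 600~Mpc. With $E_*=1.1$~PeV, Eq.~\eqref{mfp} stays below 130~kpc along this path, so the optical depth exceeds $4\times10^3$. No model in our class lets such a photon arrive directly from the burst. Similarly, for $E_*=2.3$~PeV the 1.4~PeV photon of Ref.~\cite{LHAASO} has a mean free path below 33~kpc. This rules out the origin in a distant burst or active galaxy considered in Ref.~\cite{LiMa}.

The assumptions limit these conclusions in three ways. First, for a general $g$ we obtain no bound above $E_*$. Second, models that change the conservation laws lie outside (A1), and some space-time foam models avoid Cherenkov emission in this way~\cite{foam}. Third, the shape condition in (A2) cannot simply be dropped. Take $g=0$, and let $\delta'_\pm=m^2/2p^2$ on an interval $[p_1,p_2]$ and zero elsewhere. The function $m^2/2p+\delta_\pm$ is then nonincreasing, with limit $C=\frac12m^2(p_1^{-1}-p_2^{-1})$. Every lepton satisfies Eq.~\eqref{stable}, and those above $p_2$ have their standard velocity, yet $\varepsilon_{\rm th}\ge C$ at all $k$. Other observations are needed to test such a step.

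To conclude, we have found the largest threshold shift and the smallest absorption rate that LIV can produce, given stable leptons at a scale $E_*$, for any photon dispersion relation and any convex or concave lepton corrections. With the Crab Nebula values of $E_*$, the threshold at 411~TeV rises by at most 1--6\% and the mean free path there stays below about 63~kpc. Power laws admit one further anomaly, a transparent gap followed by renewed absorption, and never more than three thresholds. A photon of 0.3--0.8~PeV shown to have crossed a cosmological distance would therefore require physics beyond this whole class of modified dispersion relations.

\begin{thebibliography}{99}
\bibitem{LiMa} H. Li, B.-Q. Ma, J. High Energy Astrophys. 32 (2021) 1, arXiv:2105.06647.
\bibitem{Volkov} D. M. Volkov, Z. Phys. 94 (1935) 250.
\bibitem{BKS} J. D. Bjorken, J. B. Kogut, D. E. Soper, Phys. Rev. D 3 (1971) 1382.
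\bibitem{LB} G. P. Lepage, S. J. Brodsky, Phys. Rev. D 22 (1980) 2157.
\bibitem{Budnev} V. M. Budnev, I. F. Ginzburg, G. V. Meledin, V. G. Serbo, Phys. Rep. 15 (1975) 181.
\bibitem{Carmona24} J. M. Carmona, J. L. Cort\'es, F. Rescic, M. A. Reyes, T. Terzi\'c, F. I. Vrban, arXiv:2404.07842.
\bibitem{Crab} LHAASO Collaboration, Science 373 (2021) 425.
\bibitem{JLMsync} T. Jacobson, S. Liberati, D. Mattingly, Nature 424 (2003) 1019.
\bibitem{Carmona26} J. M. Carmona, J. L. Cort\'es, A. Gkioni, F. Rescic, M. A. Reyes, T. Terzi\'c, arXiv:2611.36178.
\bibitem{Kluzniak} W. Klu\'zniak, Astropart. Phys. 11 (1999) 117.
\bibitem{Kifune} T. Kifune, Astrophys. J. 518 (1999) L21.
\bibitem{CG} S. Coleman, S. L. Glashow, Phys. Rev. D 59 (1999) 116008.
\bibitem{SG} F. W. Stecker, S. L. Glashow, Astropart. Phys. 16 (2001) 97.
\bibitem{JLM} T. Jacobson, S. Liberati, D. Mattingly, Phys. Rev. D 67 (2003) 124011, arXiv:hep-ph/0209264.
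\bibitem{JLMS} T. Jacobson, S. Liberati, D. Mattingly, F. W. Stecker, Phys. Rev. Lett. 93 (2004) 021101.
\bibitem{HeMa} P. He, B.-Q. Ma, Phys. Rev. D 108 (2023) 063006, arXiv:2308.02021.
\bibitem{GS} M. Galaverni, G. Sigl, Phys. Rev. D 78 (2008) 063003, arXiv:0807.1210.
\bibitem{RSS17} G. Rubtsov, P. Satunin, S. Sibiryakov, JCAP 05 (2017) 049.
\bibitem{Martynenko} N. S. Martynenko, G. I. Rubtsov, P. S. Satunin, A. K. Sharofeev, S. V. Troitsky, arXiv:2608.05106.
\bibitem{CygX3} Z. Cao et al. (LHAASO Collaboration), arXiv:2611.14028.
\bibitem{RSS12} G. Rubtsov, P. Satunin, S. Sibiryakov, Phys. Rev. D 86 (2012) 085012.
\bibitem{MJL} D. Mattingly, T. Jacobson, S. Liberati, Phys. Rev. D 67 (2003) 124012, arXiv:hep-ph/0211466.
\bibitem{Carpet} D. D. Dzhappuev et al., Phys. Rev. D 111 (2025) 102005.
\bibitem{GR} G. Galanti, M. Roncadelli, arXiv:2504.01830.
\bibitem{OP} D. D. Ofengeim, T. Piran, arXiv:2508.07153.
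\bibitem{LHAASO} Z. Cao et al. (LHAASO Collaboration), Nature 594 (2021) 33.
\bibitem{foam} C. Li, B.-Q. Ma, arXiv:2505.06121.
\end{thebibliography}

\end{document}
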